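\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathfrak X^H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The $p^{\text{th}}$ variation of signed Takagi--Landsberg functions\\ along arbitrary partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishura and Schied proved that all signed Takagi--Landsberg functions with Hurst parameter $H\in(0,1)$ have the same linear $p^{\text{th}}$ variation along the dyadic partitions, where $p=1/H$. We determine all sequences of partitions for which this is true. They are the asymptotically dyadic sequences. This geometric condition does not involve $H$ and requires neither nesting nor globally comparable interval lengths. Along every other sequence, the $p^{\text{th}}$ variation fails to exist for a Baire generic choice of signs. We then fix the function and find all its $p^{\text{th}}$ variations as the partitions vary. For the classical Takagi--Landsberg function, they are exactly the nondecreasing functions that vanish at zero and have Lipschitz constant at most $3^{1-p}[(2^H-1)(2^{1-H}-1)]^{-p}$. For almost all signs, and for generic signs, the constant is $2^{p-1}$ times as large, which is the maximum over the class.
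\end{abstract}

\section{Introduction}

This paper answers two questions about the class $\X$ of signed Takagi--Landsberg functions with Hurst parameter $H\in(0,1)$. These functions are Faber--Schauder series whose coefficients have prescribed magnitudes and arbitrary signs. Extending the case $H=\frac12$ treated in \cite{S}, Mishura and Schied \cite[Theorem 2.1]{MS} showed that, for $p=1/H$, every $x\in\X$ has the $p^{\text{th}}$ variation $\kappa_Ht$ along the dyadic partitions. Here $\kappa_H$ is the $p^{\text{th}}$ absolute moment of a Bernoulli convolution. The functions in $\X$ can therefore serve as integrators in the pathwise calculus of F\"ollmer \cite{F} and Cont and Perkowski \cite{CP}. That calculus is built on a given sequence of partitions, so it matters how the result depends on this sequence.

The first question is for which sequences of partitions the theorem of Mishura and Schied holds. We show that it holds if and only if, outside a set of vanishing measure, the partitions consist of long runs of nearly dyadic intervals of equal length. The length may vary from one run to another. The converse direction is the main part of the paper, and it holds in a strong form. If the sums merely converge for a nonmeager set of signs, then the partitions are of this kind and the limit is $\kappa_Ht$ for all signs.

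The second question is which $p^{\text{th}}$ variations a single function can have. We describe all of them in terms of a local H\"older constant. We compute this constant for the classical Takagi--Landsberg function and for typical signs. This also gives the exact $p$-variation of these functions in the sense of Wiener.

The result of \cite{MS} has been extended to other generators and bases in \cite{SZ}, and to other magnitudes of the coefficients in \cite{HSZ,DKL}. These papers work along the grids from which the function is built. Dependence on the partitions was studied by Cont and Das \cite{CD1,CD2}. The works closest to ours are those of Cont \cite{C} and of Das and Schied \cite{DS}. Cont shows that the signs matter along shifted uniform grids, and he treats stability under small perturbations of the grid points. Das and Schied take independent symmetric signs. For $H=\frac12$, they prove that the quadratic variation is almost surely $t$ along each fixed refining sequence. For $H\ne\frac12$, they construct a refining sequence along which the sums diverge almost surely. They also prove divergence along the triadic partitions for biased signs and $H=\frac12$. Our first theorem decides the question for all signs and for every sequence of partitions. The second question goes back to Freedman \cite[pp.~47--48]{Fr}, who observed that every continuous function has zero quadratic variation along suitable partitions. For Brownian paths it was answered by Davis, Ob\l\'oj, and Siorpaes \cite{DOS}.

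Section \ref{sec:partitions} contains the characterization of the partitions, and Section \ref{sec:range} the description of the possible limits. The proofs follow in Section \ref{sec:proofs}.

\section{Main results}

Fix $H\in(0,1)$ and put $p:=1/H$ and $\lambda:=2^{H-1}$. Let $\D_m$ be the set of dyadic intervals $[k2^{-m},(k+1)2^{-m}]\subset[0,1]$ of generation $m\ge0$, and let $\D:=\bigcup_m\D_m$. For a dyadic interval $J$, define
$$\psi_J(t):=|J|^{H-1}\dist(t,\mathbb R\setminus J).$$
This is the function $2^{m(1/2-H)}e_{m,k}$ of \cite{MS}. The signed Takagi--Landsberg functions are
$$\X:=\Big\{x_\theta:=\sum_{J\in\D}\theta_J\psi_J\ \Big|\ \theta\in\{-1,+1\}^{\D}\Big\}.$$
The choice $\theta\equiv1$ gives the classical Takagi--Landsberg function $x^H$. The map $\theta\mapsto x_\theta$ is a homeomorphism from the compact space $\{-1,+1\}^\D$ onto $\X$ with the supremum norm. Baire category refers to this topology. We write $\mathbb P$ for the law of independent symmetric signs.

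We identify a finite partition $\pi$ of $[0,1]$ with the family of its closed intervals and denote its mesh by $|\pi|$. \emph{All sequences of partitions are assumed to have vanishing mesh.} They need not be refining. The dyadic partitions are $\T_n:=\{k2^{-n}\mid0\le k\le2^n\}$. For $I=[s,t]$ we write $\Delta_Ix:=x(t)-x(s)$, and we put
$$V^q_\pi(x,t):=\sum_{I\in\pi,\ \min I\le t}|\Delta_Ix|^q,\qquad q>0.$$
A continuous function $A$ is the \emph{$p^{\text{th}}$ variation of $x$ along $(\pi_n)$} if $V^p_{\pi_n}(x,t)\to A(t)$ for all $t\in[0,1]$. Finally, for independent symmetric signs $Y_1,Y_2,\dots$, let
$$Z:=\sum_{k=1}^\infty\lambda^kY_k,\qquad \kappa_H:=\E[|Z|^p].$$
In the notation of \cite{MS}, $\kappa_H=2^{1-1/H}\E[|Z_H|^p]$.

\subsection{The partitions along which all functions in $\X$ have a $p^{\text{th}}$ variation}\label{sec:partitions}

\begin{definition}
Let $K\in\mathbb N$ and $0<\eps<\frac12$. An interval $I$ is \emph{$\eps$-close} to an interval $D$ if $|I\triangle D|\le\eps|D|$. The \emph{cells} of $B\in\D$ are its $2^K$ dyadic subintervals of length $2^{-K}|B|$. We call $B$ a \emph{$(K,\eps)$-block} of a partition $\pi$ if, for each cell $D$ of $B$, some $I\in\pi$ is $\eps$-close to $D$. A sequence $(\pi_n)$ is \emph{asymptotically dyadic} if, for all $K$ and $\eps$, the Lebesgue measure of the union of the $(K,\eps)$-blocks of $\pi_n$ tends to $1$.
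\end{definition}

\begin{theorem}\label{thm:main}
For every $H\in(0,1)$ and every sequence $(\pi_n)$ of partitions, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item The sequence $(\pi_n)$ is asymptotically dyadic.
\item For all $x\in\X$, $t\in(0,1]$, and $q>0$,
$$\lim_{n\uparrow\infty}V^q_{\pi_n}(x,t)=\begin{cases}0&\text{if $q>1/H$,}\\ \kappa_Ht&\text{if $q=1/H$,}\\ +\infty&\text{if $q<1/H$.}\end{cases}$$
\item The set of all $x\in\X$ for which $V^p_{\pi_n}(x,1)$ converges is not meager.
\end{enumerate}
If these conditions hold, then for every continuous $f:\mathbb R\to\mathbb R$, uniformly in $x\in\X$ and $t\in[0,1]$,
\begin{equation}\label{eq:f}
\sum_{I\in\pi_n,\ \min I\le t}|I|\,f\Big(\frac{\Delta_Ix}{|I|^H}\Big)\longrightarrow t\,\E[f(Z)].
\end{equation}
\end{theorem}

For $\pi_n=\T_n$, statement (b) is \cite[Theorem 2.1]{MS}. When $p$ is an odd integer, the choice $f(z)=z^p$ in \eqref{eq:f} shows that the signed $p^{\text{th}}$ variation vanishes, which extends \cite[Corollary 2.4]{MS}. Since (a) does not involve $H$, statement (b) holds either for all $H$ or for none.

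\begin{remark}
To obtain examples, start from arbitrary partitions into dyadic intervals, and divide each interval of the $n^{\text{th}}$ one into $2^{K_n}$ equal parts, where $K_n\to\infty$. Then move each interior point by at most $\eps_n$ times the shorter adjacent length, where $\eps_n\to0$. The resulting sequence is asymptotically dyadic, although the ratio of its longest and shortest intervals may grow arbitrarily fast.

On the other hand, it is not enough that all intervals be dyadic. Bisecting every second interval of $\T_n$ gives a refining sequence with $\T_n\subset\pi_n\subset\T_{n+1}$ that has no $(2,\frac1{10})$-blocks.
\end{remark}

\begin{corollary}\label{cor:grids}
\begin{enumerate}[{\rm(a)}]
\item For $\pi_n=\{k/N_n\mid 0\le k\le N_n\}$, the conditions of Theorem \ref{thm:main} hold if and only if $N_n$ is a power of two for all large $n$.
\item For $\pi_n=\{0,1\}\cup\big((s+2^{-n}\mathbb Z)\cap[0,1]\big)$, they hold if and only if $s$ is a dyadic rational.
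\end{enumerate}
\end{corollary}

\begin{remark}
For $H=\frac12$, the functions in $\X$ that have a quadratic variation along the triadic partitions form a set of full $\mathbb P$-measure by \cite{DS}. By Corollary \ref{cor:grids}, this set is meager. The corollary also shows that, for every $H$, the functions in $\X$ that are $p$-rough in the sense of \cite{C} form a meager set.
\end{remark}

\subsection{The possible $p^{\text{th}}$ variations of a fixed function}\label{sec:range}

For a function $x$ on $[0,1]$ that is H\"older continuous with exponent $H$, define
$$\Lambda_x(t):=\lim_{\delta\downarrow0}\ \sup\Big\{\frac{|\Delta_Ix|}{|I|^H}\ \Big|\ t\in I\subset[0,1],\ 0<|I|<\delta\Big\}.$$
The supremum is lower semicontinuous in $t$, so $\Lambda_x$ is measurable.

\begin{theorem}\label{thm:range}
For such a function $x$ and for $A:[0,1]\to\mathbb R$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
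\item $A$ is the $p^{\text{th}}$ variation of $x$ along some sequence of partitions.
\item $A$ is the $p^{\text{th}}$ variation of $x$ along a refining sequence $(\pi_n)$ with $\pi_n\supset\T_n$.
\item $A(t)=\int_0^ta(r)\,dr$ for a measurable function $a$ with $0\le a\le\Lambda_x^p$.
\end{enumerate}
\end{theorem}

To evaluate $\Lambda_x$ on $\X$, put
$$R_H:=\frac1{2^{1-H}-1},\qquad \ell_H:=\frac{3^{H-1}}{(2^H-1)(2^{1-H}-1)},\qquad L_H:=2^{1-H}\ell_H.$$

\begin{theorem}\label{thm:Lambda}
\begin{enumerate}[{\rm(a)}]
\item Every $x\in\X$ satisfies $R_H\le\Lambda_x\le L_H$ almost everywhere.
\item $\Lambda_{x^H}=\ell_H$ almost everywhere.
\item $\Lambda_x=L_H$ almost everywhere, both for $\mathbb P$-almost all $x$ and for a residual set of $x\in\X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Wiener}
The $p^{\text{th}}$ variations of $x^H$ along refining sequences of partitions are exactly the nondecreasing functions $A$ with $A(0)=0$ and Lipschitz constant at most $\ell_H^p$. Moreover, the optimal $H$-H\"older constant of $x^H$ is $\ell_H$, and
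$$\sup_\pi V^p_\pi(x^H,1)=\ell_H^p,$$
where the supremum is over all partitions. For the functions in Theorem \ref{thm:Lambda}~{\rm(c)}, the same statements hold with $L_H$ in place of $\ell_H$. No function in $\X$ has a larger H\"older constant or a larger supremum.
\end{corollary}

For example, $x^{1/2}$ has the quadratic variation $ct$ along some refining sequence if and only if $0\le c\le(17+12\sqrt2)/3\approx11.32$. The dyadic value is $c=1$.

\begin{remark}
The extremal intervals have length $\frac13$ times a power of two. The same scale is used in \cite{MS} to show that the moduli of continuity found there are sharp. We have not determined the smallest value that $\Lambda_x$ can take for $x\in\X$, and we do not claim that the lower bound $R_H$ is optimal.
\end{remark}

\section{Proofs}\label{sec:proofs}

We write $C$ for constants that depend only on $H$ and, where it occurs, on the function $f$. For an interval $I$ and a dyadic interval $J$, let
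$$z_I(x):=\frac{\Delta_Ix}{|I|^H},\qquad a_J(I):=z_I(\psi_J).$$
Thus $z_I(x_\theta)=\sum_J\theta_Ja_J(I)$ and $|\Delta_Ix|^p=|I||z_I(x)|^p$.

For $D\in\D_m$ and $1\le k\le m$, let $D^{(k)}$ be the dyadic interval of length $2^k|D|$ that contains $D$. Put $\sigma_k(D):=+1$ if $D$ lies in the left half of $D^{(k)}$, and $\sigma_k(D):=-1$ otherwise. Only the functions $\psi_{D^{(k)}}$ have nonzero increments over $D$, so
\begin{equation}\label{eq:dyadic}
z_D(x_\theta)=\sum_{k=1}^m\lambda^k\theta_{D^{(k)}}\sigma_k(D).
\end{equation}
Note that $\sum_{k\ge1}\lambda^k=R_H$.

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:grids}}

Let $\varphi(t):=\dist(t,\mathbb Z)$, so that $\sum_{J\in\D_m}\psi_J(t)=2^{-mH}\varphi(2^mt)$ on $[0,1]$. Define
$$G(h):=\sum_{m\in\mathbb Z}2^{-mH}\varphi(2^mh),\qquad h\ge0.$$
We use the following result from \cite[Theorem 2.5]{MS}: the maximum of $x^H$ equals $1/(3(1-2^{-H}))$, and it is attained at $\frac13$ and $\frac23$.

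\begin{lemma}\label{lem:Holder}
We have $G(h)\le\ell_Hh^H$, with equality if $3h$ is an integer power of two. Moreover, for every interval $I\subset[0,1]$,
$$|z_I(x^H)|\le\ell_H,\qquad\sum_{J\in\D}|a_J(I)|\le L_H,\qquad\sum_{J\in\D}|a_J(I)|^{1/2}\le C.$$
In particular, $|z_I(x)|\le L_H$ for all $x\in\X$.
\end{lemma}

\begin{proof}
We have $G(2h)=2^HG(h)$, and $G(h)=R_Hh+x^H(h)$ for $h\le1$. Hence $G(\frac13)=\ell_H3^{-H}$, and the equality cases follow by scaling. On $[\frac13,\frac23]$ we have $G(h)\le R_Hh+x^H(\frac13)$, with equality at both endpoints. The right-hand side is therefore a chord of the concave function $\ell_Hh^H$. This proves $G(h)\le\ell_Hh^H$ on $[\frac13,\frac23]$, and by scaling for all $h$. Since $|\varphi(u)-\varphi(v)|\le\varphi(u-v)$, we get $|\Delta_Ix^H|\le G(|I|)\le\ell_H|I|^H$.

Let $I=[s,t]$, let $m_0\ge0$ be minimal with $I\cap\T_{m_0}\ne\emptyset$, and pick $u\in I\cap\T_{m_0}$. For all $m\ge0$,
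$$\sum_{J\in\D_m}|\psi_J(t)-\psi_J(u)|=2^{-mH}|\varphi(2^mt)-\varphi(2^mu)|\le2^{-mH}\varphi(2^m(t-u)).$$
Indeed, for $m\ge m_0$ all these $\psi_J$ vanish at $u$, and for $m<m_0$ the interval $I$ lies in a single $J\in\D_m$. The same argument applies to $[s,u]$. Thus
$$\sum_J|\Delta_I\psi_J|\le G(t-u)+G(u-s)\le2^{1-H}\ell_H|I|^H.$$
Finally, at most two $J\in\D_m$ have $a_J(I)\neq0$, and for these $|a_J(I)|\le\min\{(2^m|I|)^{-H},(2^m|I|)^{1-H}\}$. Summing two geometric series gives the last estimate.
\end{proof}

For a finite family $\mathcal E$ of intervals, put $S^f_{\mathcal E}(x,t):=\sum_{I\in\mathcal E,\,\min I\le t}|I|f(z_I(x))$. The next lemma is a routine perturbation estimate; see \cite{C} for estimates of this type.

\begin{lemma}\label{lem:stable}
Let $f$ be Lipschitz on $[-L_H,L_H]$, and let $0<\eps<\frac12$. Let $\mathcal E$ be a finite family of nonoverlapping subintervals of $[0,1]$ with total length at least $1-\delta$. Suppose that for each $D\in\mathcal E$ some interval $I(D)\in\pi$ is $\eps$-close to $D$. Then, for all $x\in\X$ and $t\in[0,1]$,
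$$|S^f_\pi(x,t)-S^f_{\mathcal E}(x,t)|\le C(\eps^H+\delta+|\pi|).$$
\end{lemma}

\begin{proof}
More than half of $I(D)$ lies in $D$, so the map $D\mapsto I(D)$ is injective. The endpoints of $I(D)$ and $D$ differ by at most $\eps|D|$, and so do their lengths. In particular, $|D|\le2|\pi|$. Lemma \ref{lem:Holder} gives $|z_{I(D)}(x)-z_D(x)|\le C\eps^H$, so the terms belonging to $I(D)$ and $D$ differ by at most $C\eps^H|D|$. The intervals of $\pi$ that are not of the form $I(D)$ have total length at most $\eps+\delta$. Finally, if exactly one of $\min D\le t$ and $\min I(D)\le t$ holds, then $D$ lies within distance $3|\pi|$ of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)} and \eqref{eq:f}]
Assume (a). By uniform approximation on $[-L_H,L_H]$, it suffices to prove \eqref{eq:f} for Lipschitz $f$. Fix $K$ and $\eps$. Let $\mathcal E_n$ consist of the cells of the maximal $(K,\eps)$-blocks of $\pi_n$, and let $1-\delta_n$ be their total length. If $D$ is a cell of such a block $B$, then \eqref{eq:dyadic} gives
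$$z_D(x_\theta)=\lambda^Kz_B(x_\theta)+\sum_{k=1}^K\lambda^k\theta_{D^{(k)}}\sigma_k(D).$$
The vector $(\theta_{D^{(k)}}\sigma_k(D))_{k\le K}$ determines $D$, one generation at a time, starting from $B$. It therefore takes each value in $\{-1,+1\}^K$ exactly once. This is the key observation of \cite{MS}. It follows that
$$\sum_{D\text{ cell of }B}|D|f(z_D(x_\theta))=|B|\,\E\Big[f\Big(\lambda^Kz_B(x_\theta)+\sum_{k=1}^K\lambda^kY_k\Big)\Big]=|B|\big(\E[f(Z)]+O(\lambda^K)\big).$$
Since $|B|\le2^{K+1}|\pi_n|$, Lemma \ref{lem:stable} yields
$$\big|S^f_{\pi_n}(x,t)-t\,\E[f(Z)]\big|\le C\big(\eps^H+\delta_n+\lambda^K+2^K|\pi_n|\big).$$
Letting $n\uparrow\infty$, and then $\eps\downarrow0$ and $K\uparrow\infty$, we obtain \eqref{eq:f}.

The choice $f(z)=|z|^p$ gives the case $q=p$ of (b). The other two cases follow, because $\kappa_H>0$ and all increments along $\pi_n$ are bounded by $L_H|\pi_n|^H\to0$. Finally, (b) implies (c) by Baire's theorem.
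\end{proof}

We turn to the converse. From now on $f(z):=|z|^p$, and
$$V_\pi(\theta):=\sum_{I\in\pi}|I|f(z_I(x_\theta)),\qquad\Omega(\pi):=\max_\theta V_\pi(\theta)-\min_\theta V_\pi(\theta)\le L_H^p.$$
We first show that (c) forces $\Omega(\pi_n)\to0$. Then we bound the second-order Walsh coefficients of $V_\pi$ in terms of $\Omega(\pi)$ and read off the geometry of $\pi$ from them.

\begin{lemma}\label{lem:Baire}
For every sequence $(\pi_n)$, there is a residual set of $\theta$ on which
$$\limsup_nV_{\pi_n}(\theta)=\limsup_n\max V_{\pi_n}\qquad\text{and}\qquad\liminf_nV_{\pi_n}(\theta)=\liminf_n\min V_{\pi_n}.$$
In particular, condition {\rm(c)} implies $\Omega(\pi_n)\to0$.
\end{lemma}

\begin{proof}
If $\theta$ and $\theta'$ differ only in generations below $N$, then $x_\theta-x_{\theta'}$ is Lipschitz with a constant depending only on $N$ and $H$. Hence $|V_\pi(\theta)-V_\pi(\theta')|\le C_N|\pi|^{1-H}$. Let $M:=\limsup_n\max V_{\pi_n}$. The sets
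$$U_j:=\{\theta\mid V_{\pi_n}(\theta)>M-1/j\text{ for some }n\ge j\}$$
are open. They are also dense: for a suitable large $n$, a maximizer of $V_{\pi_n}$ lies in $U_j$ however we change its first $N$ generations. The first identity holds on $\bigcap_jU_j$, and the second is proved in the same way. Under (c), there is a $\theta$ that satisfies both identities and for which $V_{\pi_n}(\theta)$ converges. The two right-hand sides are then equal.
\end{proof}

For distinct $J,J'\in\D$, define, with expectation under $\mathbb P$,
$$w_I(J,J'):=|I|\,\E\big[\theta_J\theta_{J'}f(z_I(x_\theta))\big],\qquad w_\pi(J,J'):=\sum_{I\in\pi}w_I(J,J')=\E[\theta_J\theta_{J'}V_\pi].$$
For $p=2$, these are, up to normalization, the coefficients of the Rademacher chaos considered in \cite{DS}. For general $p$, we control them by convexity. The function
$$\Phi(v,a,b):=\frac14\big(f(v+a+b)-f(v+a-b)-f(v-a+b)+f(v-a-b)\big)$$
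is continuous, odd in $a$, and odd in $b$. It is strictly positive for $a,b>0$, because $f$ is strictly convex. Conditioning on all other signs gives $w_I(J,J')=|I|\,\E[\Phi(W,a_J(I),a_{J'}(I))]$ for a random variable $W$ with $|W|\le L_H$. This yields the first two of the following properties, the second by compactness.
\begin{enumerate}[(W1)]
\item $w_I(J,J')$ has the same sign as $a_J(I)a_{J'}(I)$, and it vanishes if this product does.
\item For each $\eta>0$ there is $c(\eta)>0$ such that $|w_I(J,J')|\ge c(\eta)|I|$ whenever $|a_J(I)|,|a_{J'}(I)|\ge\eta$.
\item $|w_I(J,J')|\le C|I||a_J(I)|$.
\end{enumerate}
For the third, note that flipping $\theta_J$ changes $f(z_I(x_\theta))$ by at most $C|a_J(I)|$. So for every bounded function $\xi$ of $\theta$ that does not depend on $\theta_J$,
\begin{equation}\label{eq:flip}
\big|\E[\theta_J\,\xi\,f(z_I(x_\theta))]\big|\le C|a_J(I)|\,\E[|\xi|].
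\end{equation}

The proof of the next lemma uses Riesz products, as in the classical proof of Sidon's theorem on lacunary series.

\begin{lemma}\label{lem:Riesz}
Let $\mathcal G$ be the edge set of a finite graph with vertices in $\D$ and degrees at most $d$. Then, for every partition $\pi$,
$$\sum_{\{J,J'\}\in\mathcal G}|w_\pi(J,J')|\le Cd\,\Omega(\pi)^{1/2}.$$
\end{lemma}

\begin{proof}
By greedy coloring, $\mathcal G$ splits into at most $2d$ families of pairwise disjoint edges. We may therefore assume that the edges are disjoint. For $e=\{J,J'\}\in\mathcal G$, let $\chi_e:=\pm\theta_J\theta_{J'}$, with the sign chosen so that $\E[\chi_eV_\pi]=|w_\pi(J,J')|$. Let $J_e$ be one of the two vertices of $e$. For $0\le r\le1$, put
$$g(r):=\E\Big[V_\pi\prod_{e\in\mathcal G}(1+r\chi_e)\Big].$$
The product is a probability density, and it remains one if factors are omitted. Hence $g(r)-g(0)\le\Omega(\pi)$. The sum to be estimated is $g'(0)$. Moreover,
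$$g''(r)=\sum_{I\in\pi}|I|\sum_{e\ne e'}\E\Big[\chi_e\chi_{e'}f(z_I(x_\theta))\prod_{e''\ne e,e'}(1+r\chi_{e''})\Big].$$
We may apply \eqref{eq:flip} with either $J_e$ or $J_{e'}$. So each expectation is at most $C|a_{J_e}(I)|^{1/2}|a_{J_{e'}}(I)|^{1/2}$ in absolute value. Lemma \ref{lem:Holder} gives $|g''(r)|\le C\sum_I|I|=C$. By Taylor's formula, $g'(0)\le\Omega(\pi)/r+Cr$ for $0<r\le1$. Now take $r=(\Omega(\pi)/L_H^p)^{1/2}$, or let $r\downarrow0$ if $\Omega(\pi)=0$.
\end{proof}

\begin{lemma}\label{lem:near}
For $0<\eps<\frac12$ there is $C_\eps$ with the following property. If $|\pi|\le\frac12$, then the intervals of $\pi$ that are not $\eps$-close to any element of $\D$ have total length at most $C_\eps\Omega(\pi)^{1/2}$.
\end{lemma}

\begin{proof}
Call these intervals bad. We claim that there is an integer $N$, depending only on $\eps$ and $H$, such that each bad $I\in\pi$ meets two distinct intervals $J,J'\in\D$ with
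\begin{equation}\label{eq:witness}
|I|/N\le|J|,|J'|\le N|I|\qquad\text{and}\qquad|w_\pi(J,J')|\ge|I|/N.
\end{equation}
Granting this, choose such a pair for each bad $I$. Two paired intervals have a length ratio of at most $N^2$ and a distance of at most $N|J|$. So the pairs form a graph whose degrees are bounded in terms of $N$. Each pair is chosen by at most $N+2$ intervals, since these meet $J$ and have length at least $|J|/N$. The assertion thus follows from Lemma \ref{lem:Riesz}.

The proof of the claim uses only (W1)--(W3). A map $r\mapsto2^mr-k$ with $m\ge0$ and $k\in\mathbb Z$ leaves the numbers $a_J(I)$ unchanged. It therefore preserves (W1)--(W3) if we multiply all coefficients $w$ by $2^m$. So we may assume that $I=[s,t]$ with $0\le s\le1$ and $\frac14\le t-s\le\frac12$. Every dyadic interval of $\mathbb R$ that has length at most $1$ and overlaps $I$ is then the image of an element of $\D$.

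Let $\mathcal K$ be the set of intervals normalized in this way that satisfy $|I\triangle D|\ge\eps|D|$ for all dyadic $D\subset\mathbb R$ with $|D|\le1$. It contains all normalized bad intervals, and it is compact as a set of pairs of endpoints. Hence it suffices to prove the following for each $I_0=[s_0,t_0]\in\mathcal K$. There are $c>0$ and distinct dyadic intervals $J,J'$ of length at most $1$, both overlapping $I_0$, such that $|w_\pi(J,J')|\ge c$ whenever $\pi$ contains an interval $I=[s,t]$ with $(s,t)$ sufficiently near $(s_0,t_0)$.

\emph{Case 1: $s_0$ and $t_0$ are interior points of nonoverlapping dyadic intervals $J$ and $J'$ of length at most $1$.} The function $\psi_{J'}$ vanishes to the left of $I$, and $\psi_J$ vanishes to the right of $I$. By (W1), $w_\pi(J,J')=w_I(J,J')$. Since $\Delta_I\psi_J=-\psi_J(s)$ and $\Delta_I\psi_{J'}=\psi_{J'}(t)$ stay away from zero, (W2) gives the required bound.

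\emph{Case 2: there are no such intervals.} Then the interior of $I_0$ contains no integer. So there is a smallest dyadic interval $J'\supset I_0$, and $|J'|\le1$. Its midpoint $u$ satisfies $s_0<u<t_0$. We have $I_0\ne J'$, and Case 1 does not apply to the halves of $J'$. Thus exactly one endpoint of $I_0$ is an endpoint of $J'$. By symmetry, we may assume that $s_0=\min J'$ and $t_0<\max J'$. Let $J:=[u,u+h]$, where $h$ is the power of two with $h/2\le t_0-u<h$. Then $h\le|J'|/2$, so $J$ is dyadic and $J\ne J'$.

Both $\psi_J$ and $\psi_{J'}$ vanish at $s_0$ and are positive at $t_0$. By (W1) and (W2), there is $c>0$ such that $w_I(J,J')\ge2c$ for all $I$ near $I_0$. Intervals to the left of $I$ contribute nothing to $w_\pi(J,J')$, because $\psi_J$ vanishes on them. To the right of $I$, the function $\psi_{J'}$ is nonincreasing. So an interval $I'$ there can contribute a negative amount only if $\Delta_{I'}\psi_J>0$, and in that case $I'\subset J$. Since $\psi_J$ is nonincreasing on $[t_0,\infty)$, these positive increments add up to at most $h^{H-1}|t-t_0|$. By (W3), the negative contributions are bounded in total by
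$$C\sum_{I'}|I'|^{1-H}\Delta_{I'}\psi_J\le C|t-t_0|.$$
Hence $w_\pi(J,J')\ge c$ for $I$ near $I_0$.
\end{proof}

The last lemma shows that neighboring intervals must also have the same length.

\begin{lemma}\label{lem:tree}
For $K\in\mathbb N$ there is $C_K$ with the following property. Let $\rho$ be a partition into dyadic intervals whose mesh is sufficiently small in terms of $K$ and $H$. Then the intervals $B\in\D$ that $\rho$ divides into $2^K$ equal parts cover $[0,1]$ up to a set of measure at most $C_K\Omega(\rho)^{1/2}$.
\end{lemma}

\begin{proof}
For $d\ge1$, let $\gamma_d:=\E[Y_dY_{d+1}f(Z)]$. This sequence is strictly decreasing. Indeed, let $W$ be the sum of the terms of $Z$ with indices other than $d,d+1,d+2$. Only the event $\{Y_{d+2}=-Y_d\}$ contributes to the first expectation in
$$\gamma_d-\gamma_{d+1}=\E\big[(Y_d-Y_{d+2})Y_{d+1}f(Z)\big]=\E\big[\Phi(W,\lambda^d-\lambda^{d+2},\lambda^{d+1})\big]>0.$$

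Call $J\in\D$ a \emph{node} if it is a union of intervals of $\rho$. For such an interval $I\subset J$, put $d(I,J):=\log_2(|J|/|I|)$, and let $h(J):=\min_Id(I,J)$. A node is \emph{uniform} if all these intervals $I$ have the same length. Let $\beta_k$ be the sum of the lengths of the nonuniform nodes with $h(J)=k$. Clearly $\beta_0=0$.

Let $J$ be a nonuniform node with $h(J)=k\in\{1,\dots,K\}$. Its halves are nodes, and the smaller of their two values of $h$ is $k-1$. One of the following alternatives holds.
\begin{enumerate}[(i)]
\item One half $J_0$ is nonuniform and has $h(J_0)=k-1$.
\item One half $J_0$ is uniform with $h(J_0)=k-1$, and the other half $J_1$ has $h(J_1)\ge k$.
\end{enumerate}
The lengths of the nodes in case (i) add up to at most $2\beta_{k-1}$.

Consider case (ii). Since $|J|\le2^K|\rho|$, the node $J$ has a parent $J^{(1)}$ if the mesh is small. Only intervals $I\subset J$ contribute to $w_\rho(J,J^{(1)})$. Take such an interval $I\in\D_m$ and put $d:=d(I,J)$. Under $\mathbb P$, the signs $\theta_{I^{(j)}}\sigma_j(I)$, $1\le j\le m$, are independent and symmetric. As $\lambda^m=|I|^{1-H}$, formula \eqref{eq:dyadic} gives
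$$w_I(J,J^{(1)})=\sigma_d(I)\sigma_{d+1}(I)\,|I|\,\big(\gamma_d+O(|I|^{1-H})\big).$$
Here $\sigma_{d+1}(I)=\sigma_1(J)$ is the same for all $I\subset J$, whereas $\sigma_d(I)$ takes opposite values on $J_0$ and $J_1$. Moreover, $d=k$ on $J_0$ and $d\ge k+1$ on $J_1$. Therefore
$$|w_\rho(J,J^{(1)})|\ge\frac{|J|}2(\gamma_k-\gamma_{k+1})-C|J||\rho|^{1-H}\ge\frac{|J|}4(\gamma_k-\gamma_{k+1})$$
if the mesh is small. The pairs $\{J,J^{(1)}\}$ form a graph with degrees at most $3$. Lemma \ref{lem:Riesz} thus gives
$$\beta_k\le2\beta_{k-1}+\frac{C\,\Omega(\rho)^{1/2}}{\gamma_k-\gamma_{k+1}},\qquad 1\le k\le K.$$
By induction, $\beta_1+\dots+\beta_K\le C_K\Omega(\rho)^{1/2}$.

Finally, each $I\in\rho$ lies in the node $I^{(K)}$, which satisfies $h(I^{(K)})\le K$. If this node is uniform, then $\rho$ divides it into $2^K$ equal parts. The nonuniform ones cover a set of measure at most $\beta_1+\dots+\beta_K$.
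\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(c)$\Rightarrow$(a)}]
By Lemma \ref{lem:Baire}, $\Omega(\pi_n)\to0$. Choose $\eps_n\downarrow0$ so slowly that $C_{\eps_n}\Omega(\pi_n)^{1/2}\to0$, with $C_\eps$ from Lemma \ref{lem:near}. Consider the finitely many $D\in\D$ to which some interval of $\pi_n$ is $\eps_n$-close. Let $\mathcal E_n$ be the family of the maximal ones, and let $1-\delta_n$ be its total length. If $I$ is $\eps_n$-close to $D$, then $|I\setminus D|\le2\eps_n|I|$. So Lemma \ref{lem:near} gives $\delta_n\to0$.

Complete $\mathcal E_n$ to a partition $\rho_n$ into dyadic intervals with $|\rho_n|\le2|\pi_n|$. Lemma \ref{lem:stable}, applied to both $\pi_n$ and $\rho_n$ with the family $\mathcal E_n$, shows that $V_{\pi_n}-V_{\rho_n}\to0$ uniformly. Hence $\Omega(\rho_n)\to0$.

Fix $K$. By Lemma \ref{lem:tree}, the intervals $B\in\D$ that $\rho_n$ divides into $2^K$ equal parts cover a set whose measure tends to $1$. Those with a cell outside $\mathcal E_n$ have total length at most $2^K\delta_n$. All others are $(K,\eps_n)$-blocks of $\pi_n$. Since $\eps_n\to0$, this proves (a).
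\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:grids}]
In both parts, the stated condition is clearly sufficient. For the necessity, let $\eps=\frac1{10}$.

(a) Suppose that $N$ is not a power of two and that $[k/N,(k+1)/N]$ is $\eps$-close to some $D\in\D_m$. Then $\alpha:=2^m/N-1$ satisfies $0<|\alpha|\le\eps$ and $\dist(k\alpha,\mathbb Z)\le\eps$. The first of these conditions determines $m$. The reduced denominator $d$ of $\alpha$ divides $N$ and is at least $1/\eps$. Modulo $1$, the numbers $k\alpha$ with $0\le k<N$ are equidistributed on the multiples of $1/d$. So the proportion of admissible $k$ is at most $2\eps+1/d\le3\eps$. The blocks therefore cover a set of measure at most $3\eps/(1-\eps)=\frac13$.

(b) If $s$ is not a dyadic rational, then $\dist(2^ns,\mathbb Z)>\frac14$ for infinitely many $n$. For these $n$, only the first and last intervals of $\pi_n$ can be $\eps$-close to a dyadic interval.
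\end{proof}

\subsection{Proofs of Theorems \ref{thm:range} and \ref{thm:Lambda} and Corollary \ref{cor:Wiener}}

The following lemma combines a Vitali covering argument, of the kind used by Taylor \cite{T} for Brownian paths, with the observation of Freedman \cite{Fr}. Let $x$ be as in Theorem \ref{thm:range}, and choose $M$ such that $|\Delta_Ix|^p\le M|I|$ for all $I$. Then $\Lambda_x^p\le M$.

\begin{lemma}\label{lem:Vitali}
Let $Q=[s,t]\subset[0,1]$, $0\le\alpha\le\int_Q\Lambda_x^p$, and $\eta>0$. Then there is a partition $\tau$ of $Q$ with $\big|\sum_{I\in\tau}|\Delta_Ix|^p-\alpha\big|<\eta$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Each Lebesgue point of $\Lambda_x^p$ in $(s,t)$ lies in arbitrarily short intervals $I\subset Q$ with
$$|\Delta_Ix|^p\ge\int_I\Lambda_x^p-\delta|I|.$$
By Vitali's covering theorem, finitely many disjoint intervals of this kind, each shorter than $\delta$, cover $Q$ up to measure $\delta$. Complete them to a partition of $Q$ with mesh less than $\delta$. Its sum of $p^{\text{th}}$ powers is at least $\alpha-(1+M)\delta$, and each term is at most $M\delta$. So there is a partition point $r$ such that the partial sum over $[s,r]$ is within $(1+M)\delta$ of $\alpha$.

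Discard the points in $(r,t)$. If $x(r)\ne x(t)$, use the intermediate value theorem to divide $[r,t]$ into $N$ intervals on which $x$ has equal increments. They contribute $N^{1-p}|x(t)-x(r)|^p$. As $p>1$, the assertion follows by taking $\delta$ small and $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Clearly, (b) implies (a). Assume (a), and let $g_n$ be the step function that equals $|z_I(x)|^p$ on $I\in\pi_n$. Then $0\le g_n\le M$ and $\limsup_ng_n\le\Lambda_x^p$. Moreover,
$$\Big|V^p_{\pi_n}(x,t)-\int_0^tg_n\Big|\le M|\pi_n|.$$
Thus $A(0)=0$, and Fatou's lemma gives $0\le A(t)-A(s)\le\int_s^t\Lambda_x^p$ for $s<t$. This proves (c).

Assume (c), and let $\pi_0:=\{0,1\}$. Given $\pi_{n-1}$, subdivide each interval $Q$ of $\pi_{n-1}\cup\T_n$ according to Lemma \ref{lem:Vitali}, with $\alpha=\Delta_QA$ and $\eta=|Q|/n$. Call the result $\pi_n$. By monotonicity in $t$, we get $|V^p_{\pi_n}(x,t)-A(t)|\le1/n+M2^{-n}$ for all $t$. This proves (b).
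\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lambda}]
All upper bounds follow from Lemma \ref{lem:Holder}.

(a) Fix $\theta$. For $t$ not a dyadic rational, let $D_m(t)\in\D_m$ be the interval that contains $t$, and put $\xi_m(t):=\theta_{D_m(t)}\sigma_1(D_{m+1}(t))$. Under Lebesgue measure, the $\xi_m$ are independent symmetric signs. By \eqref{eq:dyadic},
$$z_{D_m(t)}(x_\theta)=\sum_{k=1}^m\lambda^k\xi_{m-k}(t).$$
For almost every $t$, the sequence $(\xi_m(t))$ contains arbitrarily long runs of $+1$. Hence $\Lambda_{x_\theta}(t)\ge R_H$.

(b) Fix $K\in\mathbb N$, and put $\eta_K:=\lambda^K+2^{-KH}$. Let $u$ be the midpoint of an interval $Q\in\D_{m-1}$, and let $h:=2^{-m-K}/3$. Suppose that $\theta_J=+1$ for all $J$ of generations $m,\dots,m+2K$ in the right half of $Q$. Then these generations contribute to $x_\theta(u+h)-x_\theta(u)$ exactly the corresponding terms of $G(h)$. In both series, the terms of generations below $m$ add up to at most $R_H2^{m(1-H)}h\le R_H\lambda^Kh^H$ in absolute value. Those of generations above $m+2K$ add up to at most $C2^{-KH}h^H$. Since $G(h)=\ell_Hh^H$ by Lemma \ref{lem:Holder}, we obtain
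\begin{equation}\label{eq:steep}
x_\theta(u+h)-x_\theta(u)\ge(\ell_H-C\eta_K)h^H.
\end{equation}

Let $E_m$ be the set of $t$ whose $m^{\text{th}}$ binary digit is $1$ and whose next $K+2$ digits are $0$. If $t\in E_m$ and $Q=D_{m-1}(t)$, then $t\in[u,u+h]$. The sets $E_m$ have measure $2^{-K-3}$, and they are independent if their indices differ by at least $K+3$. By the Borel--Cantelli lemma, for any infinite set of indices $m$, almost every $t$ lies in $E_m$ for infinitely many of them. Now \eqref{eq:steep} gives $\Lambda_{x^H}\ge\ell_H-C\eta_K$ almost everywhere, and we let $K\uparrow\infty$.

(c) Call $Q\in\D_{m-1}$ \emph{$K$-steep} if, in the generations $m,\dots,m+2K$, all signs in its right half are $+1$ and all signs in its left half are $-1$. Then \eqref{eq:steep} holds, and by symmetry so does the same bound for $x_\theta(u)-x_\theta(u-h)$. Consequently,
$$z_{[u-h,u+h]}(x_\theta)\ge L_H-C\eta_K.$$
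Thus $\Lambda_{x_\theta}(t)=L_H$ provided that, for every $K$, there are infinitely many $m$ for which $t\in E_m$ and $D_{m-1}(t)$ is $K$-steep.

The set of $\theta$ such that, for every $K$, there are infinitely many $m$ for which \emph{all} intervals in $\D_{m-1}$ are $K$-steep is a dense $G_\delta$ set. For such $\theta$, the above condition holds for almost every $t$, as in (b).

For random signs, fix $K$ and let $m$ run through the multiples of $2K+3$. Under the product of $\mathbb P$ and Lebesgue measure, the events $\{t\in E_m,\ D_{m-1}(t)\text{ is $K$-steep}\}$ are independent and have the same positive probability. The Borel--Cantelli lemma and Fubini's theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Wiener}]
The description of the $p^{\text{th}}$ variations follows from Theorems \ref{thm:range} and \ref{thm:Lambda}. Lemma \ref{lem:Holder} bounds the H\"older constants by $\ell_H$ and $L_H$, respectively, and hence all sums $V^p_\pi(x,1)$ by $\ell_H^p$ and $L_H^p$. These bounds cannot be lowered, because $\ell_H^pt$ and $L_H^pt$ occur as $p^{\text{th}}$ variations of the respective functions.
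\end{proof}

\end{document}
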